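# Quark Stars and Condensate Dark Stars in Bumblebee Gravity: Existence, the Role of the Lorentz-Violating Parameter, and the Buchdahl Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static stars of isotropic matter in bumblebee gravity with a radial vector field. We impose all the field equations and allow any convex potential with a non-degenerate minimum. An exact change of variables gives Einstein's equations for a fluid and one scalar field, from which the parameter $\ell$ can be scaled out. We prove that stars of finite mass and radius exist at every central density at which the matter is subluminal. For $\ell>0$ and a quadratic potential, their masses and radii depend on the theory through a single length, so mass-radius data alone cannot bound $\ell$. For $\ell>0$ the center is always conically singular. Finally, we prove $M/R<0.437$ for all strange quark stars and $M/R<0.442$ for the condensate dark stars constructed here, for every $\ell$ and every such potential.

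## I. Introduction

Spontaneous breaking of Lorentz symmetry is one of the few possible traces of quantum gravity at low energies. In bumblebee gravity it is caused by a vector field with a vacuum expectation value (VEV) of norm $b$ [1]. If the field is radial and couples to the Ricci tensor with strength $\xi$, there is a Schwarzschild-like vacuum solution whose $g_{rr}$ is multiplied by $1+\ell$, where $\ell=\xi b^2$ [2].

Compact objects test such a theory in strong fields. Two candidates with analytic equations-of-state (EoSs) are strange quark stars [3] and stars made of a dark matter condensate [4]. Panotopoulos and Övgün [5] computed their mass-to-radius relationships for $\ell=0.001$, $0.002$ and $0.003$. They found that the curves shift with $\ell$, which could give an upper bound on it, and that the computed stars obey the Buchdahl limit $M/R\le 4/9$ [6]. Their structure equations, due to Neves and Gardim [7], hold the field at its VEV. The same equations have since been used to derive limits on $\ell$ from GW170817 [8].

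A field held at its VEV, however, violates its own equation of motion inside matter [9]. Luo, Li and Yu [10] therefore let the norm vary and obtained neutron stars numerically, for a quadratic potential, one EoS and $\ell=10^{-10}$. They found sizeable departures from General Relativity (GR), which weaken as the potential stiffens and resemble those of massive scalar-tensor theories. Theirs is the work closest to ours. Stars with a purely temporal field form a different branch [11]. To our knowledge, the consistent radial problem has had no existence theorem, no compactness bound and no exact account of its dependence on $\ell$. Our aim is to supply all three.

Section II collects the structure equations of GR in a convenient form, and Section III reduces the bumblebee equations to them. Section IV specifies the matter and proves the main results, and Section V concludes. We use the signature $(-,+,+,+)$ and set $G=c=1$ and $\kappa=8\pi$, where $G$ is the constant in the action.

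## II. Relativistic stars in General Relativity: Structure equations

Consider the metric

$$ds^2=-e^{2\nu}dt^2+d\eta^2+x^2d\Omega^2, \tag{1}$$

and let a prime denote $d/d\eta$. Let $E$, $P$ and $P_\perp$ be $\kappa$ times the energy density, radial pressure and tangential pressure. With $Y=x'$, Einstein's equations read

$$2xY'=1-Y^2-x^2E,\qquad 2xY\nu'=1-Y^2+x^2P, \tag{2}$$

$$P'=-(E+P)\nu'-2Y(P-P_\perp)/x. \tag{3}$$

The mass function $m=x(1-Y^2)/2$ obeys $dm/dx=x^2E/2$. For a perfect fluid these are the Tolman-Oppenheimer-Volkoff (TOV) equations. In terms of the enthalpy $H=\int_0^p dp/(\rho+p)$, hydrostatic equilibrium states that $H+\ln\sqrt{-g_{tt}}$ is constant.

We introduce

$$u=x\nu',\qquad v=u+Y,\qquad Z=1-Y,\qquad \Pi=x^2P,$$

and let a dot denote $x\,d/d\eta$. Then

$$\Pi=2uY-1+Y^2=v^2-u^2-1, \tag{4}$$

$$\dot Y=\tfrac12(1-Y^2-x^2E)=uY-\tfrac12x^2(E+P),\qquad \dot v=x^2P_\perp-u^2. \tag{5}$$

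We need an estimate that goes back to Bondi [12]. Start from a center with $Y=1$ and $E>0$, and suppose that $E\ge0$, $P\ge0$ and $P_\perp\le P$. While $Y>0$, Eq. (4) gives $v\ge(1+Y^2)/2Y\ge1$, and $u\ge v-1$. Hence

$$\dot v\le v^2-1-2u^2\le(v-1)(3-v),$$

so $v\le3$. Away from the center, and as long as these sign conditions hold, it follows that

$$\tfrac16<Y<1,\qquad u\ge Z>0,\qquad 0\le v-1\le u,\qquad P'\le0. \tag{6}$$

## III. Bumblebee gravity: Exact reduction of the modified TOV equations

The action is [1,2]

$$S=\int d^4x\sqrt{-g}\left[\frac{\mathcal R+\xi B^\mu B^\nu\mathcal R_{\mu\nu}}{2\kappa}-\frac14B_{\mu\nu}B^{\mu\nu}-V(X)+\mathcal L_M\right], \tag{7}$$

where $X=B^\mu B_\mu-b^2$, $B_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu$, and matter couples only to the metric. Throughout, $\ell>-1$ and $\ell\ne0$, and $V$ is a convex $C^2$ function with $V(0)=V_X(0)=0<V_{XX}(0)$.

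We cannot start from the hydrostatic equation of Refs. [5,7]. With $g_{tt}=-e^{2\chi}$ and areal radius $r$, that equation is

$$\frac{d}{dr}\Big[(1+2\ell)p-\frac{\ell\rho}{2}\Big]=\frac{\ell(\rho-p)}{r}-\big[\rho+p+\ell(\rho+2p)\big]\frac{d\chi}{dr},$$

and their $d\chi/dr$ is $O(r)$ when $\rho$ and $p$ are bounded. The first term on the right integrates to a logarithm. There is therefore no solution with finite central values $\rho_c\ne p_c$.

We take instead

$$ds^2=-N^2dt^2+A^2d\eta^2+r^2d\Omega^2,\qquad B=\mathcal B A\,d\eta,\qquad F=1+\xi\mathcal B^2,$$

with four free functions $N,A,r,\mathcal B$ of $\eta$. The field strength vanishes. This is the most general static, spherical ansatz invariant under time reflection, so it may be inserted in the action [13]. For $A=1$,

$$\mathcal R_{\eta\eta}=-\frac{N''}{N}-\frac{2r''}{r},\qquad \mathcal R=2\mathcal R_{\eta\eta}-\frac{4N'r'}{Nr}+\frac{2(1-r'^2)}{r^2}.$$

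Integrating by parts and restoring $A$, we obtain, up to a constant factor,

$$L=2NA+\frac{F(2Nr'^2+4rN'r')+F'(Nr^2)'}{A}+2\kappa NAr^2\,[p(H)-V]. \tag{8}$$

Here $H=\text{const}-\ln N$. Since $dp/dH=\rho+p$, the last term produces the usual perfect-fluid sources.

Now define $\sigma$, $\nu$, $x$ and $\bar A$ by

$$F=(1+\ell)e^{4\sigma},\qquad N=e^{\nu-\sigma},\qquad r=e^{-\sigma}x,\qquad A=\sqrt{1+\ell}\;e^{\sigma}\bar A. \tag{9}$$

The terms linear in $\sigma'$ cancel, and

$$\frac{L}{\sqrt{1+\ell}}=2e^\nu\bar A+\frac{e^\nu}{\bar A}\left(2x'^2+4x\nu'x'-6x^2\sigma'^2\right)+2e^\nu\bar Ax^2(\bar p-W), \tag{10}$$

where

$$(\bar\rho,\bar p,W)=\kappa e^{-2\sigma}(\rho,p,V),\qquad H=\text{const}+\sigma-\nu.$$

This is the Lagrangian of GR with a minimally coupled scalar. After varying and setting $\bar A=1$, the metric equations are Eqs. (2)–(5) with

$$E=\bar\rho+K+W,\qquad P=\bar p+K-W,\qquad P_\perp=P-2K,\qquad K=3\sigma'^2. \tag{11}$$

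The vector equation is $\mathcal B\,\delta L/\delta\sigma=0$. Put $s=-x\sigma'$ and $Q=xe^\nu s$. Wherever $\mathcal B\ne0$, it reads

$$Q'=\tfrac16x^2e^\nu(\bar\rho-\bar p-\Lambda),\qquad \Lambda=\frac{dW}{d\sigma}. \tag{12}$$

On the set where $\mathcal B=0$, $\sigma$ takes its extreme allowed value $\sigma_*=-\frac14\ln(1+\ell)$. There Eq. (12) holds almost everywhere with $\Lambda=\bar\rho-\bar p$ instead. A real field requires $\sigma\ge\sigma_*$ if $\ell>0$, and $\sigma\le\sigma_*$ if $\ell<0$.

We have $dW/d\sigma=\kappa e^{-2\sigma}U$, where $U=4FV_F-2V$. By convexity, $U<0$ for $\sigma<0$. For $\sigma\ge0$, $U$ increases from zero, because $U_F=2V_F+4FV_{FF}>0$.

Equations (4), (5), (11) and (12) also give

$$\dot v=\Pi-u^2-6s^2,\qquad \dot Y=1-vY-\tfrac12x^2(\bar\rho-\bar p+2W),\qquad \dot s=-vs+\tfrac16x^2(\bar\rho-\bar p-\Lambda). \tag{13}$$

Up to a constant factor, the auxiliary metric (1) is the Einstein-frame metric known from metric-affine bumblebee gravity [14]. For constant norm, related rescalings were found for vacuum solutions [15] and for halos with a Lagrange-multiplier potential [16]. What Eq. (10) adds is that, in the metric theory, a varying norm becomes a canonical scalar sourced by $\rho-p$.

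By a *star* we mean a solution on $0\le\eta<\infty$ in which $\nu$, $x$ and $\sigma$ are $C^1$ and piecewise $C^2$, and which satisfies three conditions:

- **Center.** The radius $x$ vanishes at $\eta=0$ and is positive elsewhere. Equation (2) then gives $Y(0)^2=1$. We do not assume that the physical metric is smooth there.
- **Surface.** The fluid fills a ball, with $H>0$ inside and $H=0$ on the boundary. The stellar radius $R$ is the value of $r$ on that boundary.
- **Infinity.** We have $\sigma,s,\nu\to0$ and $Y\to1$.

The physical metric has $g_{rr}=F/(Y+s)^2$, so the last condition expresses approach to the vacuum of Ref. [2]. We call a star *monotone* if $\sigma'\le0$.

## IV. Properties of stars: Analytical results and discussion

### A. Equation-of-state

We assume that $\rho$ is a $C^1$ function of $H$ down to $H=0$. For the values $H>0$ that occur in the star, we require

$$0<\frac{dp}{d\rho}<1,\qquad \rho\ge cH^n\quad\text{for some } c>0,\ 1\le n<3. \tag{14}$$

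In particular, $\rho-p$ is positive and increases with $H$. Both models of Ref. [5] qualify.

For quark matter, the MIT bag model gives $p=a(\rho-\rho_0)$ with $0<a\le1/3$; Ref. [5] uses $a=0.324$. Here $\rho+p=\rho_0e^{(1+a)H/a}$, and $p\le\rho/3$ at all densities.

For the condensate, $p=k\rho^2$ and $k\rho=e^{H/2}-1$. The sound speed is subluminal exactly when $k\rho<1/2$, which is also the range in which $p<\rho/2$.

### B. General structure

**Theorem 1.** *Every star has $\sigma>0$ and $P\ge0$ everywhere. It has a finite mass $M>0$ such that*

$$-g_{tt}=1-\frac{2M}{r}+o(r^{-1}),\qquad g_{rr}=(1+\ell)\Big[1+\frac{2M}{r}+o(r^{-1})\Big]. \tag{15}$$

*If $\ell>0$, its center is a conical curvature singularity of solid angle $4\pi/F(0)<4\pi/(1+\ell)$.*

*Proof.* Suppose that $\sigma$ has a negative minimum, and take the outermost point where it is attained. There $Q=0$. Just beyond it, $\mathcal B\ne0$ and $\Lambda<0$, so Eq. (12) gives $Q>0$. Then $\sigma$ decreases further, a contradiction. Hence $\sigma\ge0$ and $\Lambda\ge0$.

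Near a zero of $\sigma$, Eq. (12) gives $(x^2e^\nu\sigma')'\le Cx^2e^\nu\sigma$ for some constant $C$. By the strong maximum principle, one zero would force $\sigma\equiv0$. This contradicts Eq. (12) in the fluid, where $\rho>p$. So $\sigma>0$.

By Eq. (5), $Ye^{-\nu}$ is non-increasing. It tends to 1, so $Y>0$. Then $m\ge0$ and $Y\le1$. In the spirit of Bekenstein's no-hair argument [17], Eqs. (2) and (3) give

$$\Big(\frac{e^\nu P}{Y}\Big)'=-\frac{e^\nu}{Y}\left[\frac{(E+P)(1-Y^2)}{2xY}+\frac{4KY}{x}\right]\le0.$$

Since $P\to0$ at infinity, $P\ge0$ everywhere, and (6) applies.

Outside the fluid $Q$ is non-increasing. It cannot become negative, since $\sigma$ would then increase forever. Thus $0\le s\le C/x$, and $P\ge0$ gives $W\le K=O(x^{-4})$. Therefore $m$ has a finite limit $M$, and $\nu-\nu(\infty)=-M/x+O(x^{-2})$. If $Q$ had a positive limit, $x\sigma$ would be bounded below. Since $V_{XX}(0)>0$, Eq. (12) would then give $Q\to-\infty$. So $Q\to0$, both $s$ and $\sigma$ are $o(1/x)$, and Eq. (15) follows.

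At the center $Y=1$ and $s=0$, so $g_{rr}=F(0)>1+\ell$. For $\ell>0$ this exceeds 1, and $r^2\mathcal R\to2[1-1/F(0)]>0$. ∎

The field thus never reaches its VEV at a finite radius. A conical singularity is known for the constant-norm vacuum [18], and the value $g_{rr}(0)=F(0)$ is implicit in the central expansion of Ref. [10]. Theorem 1 shows that for $\ell>0$ no radial profile removes it, not even one that vanishes near the center.

### C. Existence

**Theorem 2.** *For every central density $\rho_c$ up to which (14) holds, with $p_c>0$, there is a monotone star with that central density.*

*Proof.* We adapt the overshoot-undershoot argument [19].

*Trial solutions.* Fix $\rho(0)=\rho_c$, $Y(0)=1$ and, for now, $\nu(0)=0$. A trial solution is released at a radius $x_0$ with $\sigma'=0$, and obeys Eq. (12) beyond it. For $\ell>0$ we take $x_0=0$ and raise $\sigma_c=\sigma(0)$ from zero. For $\ell<0$ we do the same until $\sigma_c=\sigma_*$. We then continue the family by holding $\sigma=\sigma_*$ on a core $[0,x_0]$ and raising $x_0$. In the core $\mathcal B=0$, so the vector equation holds.

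Written as integral equations for $m/x^3$, $Q/x^3$, $\sigma$ and $\nu$, the system is a contraction near the center. The trials are therefore unique and depend continuously on the parameter. We extend the EoS slightly above $\rho_c$; only discarded trials use the extension. While $\sigma'\le0$ and $P\ge0$, (6) gives $H'<0$. The surface is thus crossed transversally, and a density jump there does not affect continuity.

Put $T=U-(\rho-p)$, so that $Q'$ has the sign of $-T$. For $\sigma_c=0$ we have $T<0$ and $P>0$ at release. We end the family at the first member for which $T=0$ or $P=0$ at release. Such a member exists. For $\ell>0$, $P(0)$ has the sign of $p_c-V$, and $V$ is unbounded. For $\ell<0$, an unbounded core with $P>0$ would have $E\ge W(\sigma_*)>0$, so $m$ would grow at least like $x^3$, contradicting (6).

*Two outcomes.* Every member except the last, with $\sigma_c>0$, begins with

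$$\sigma>0,\qquad\sigma'<0,\qquad P>0. \tag{16}$$

Let $x_1$ be the first radius at which (16) fails, if there is one. For the last member put $x_1=x_0$. There are three cases.

1. Suppose $\sigma(x_1)=0$. Hopf's boundary lemma, applied to the inequality used in Theorem 1, gives $\sigma'(x_1)<0$. Then $P(x_1)=\bar p+K>0$. We call this an *overshoot*.

2. Suppose $\sigma(x_1)>0$ and $P(x_1)=0$. Then $\bar p+K=W>0$, so $E+P>0$. By Eq. (3), $P<0$ just beyond $x_1$.

3. Suppose $\sigma(x_1)>0$, $P(x_1)>0$ and $\sigma'(x_1)=0$. Then $\bar p>W$, so $x_1$ lies in the fluid. Also $T(x_1)\ge0$, either because $Q$ has come down to zero or by the choice of the last member. If $T(x_1)=0$, then $\sigma'=o(\nu')$ near $x_1$, and just beyond $x_1$
$$T'=U_\sigma\sigma'+(\nu'-\sigma')\frac{d(\rho-p)}{dH}>0.$$
So in any event $T>0$, and hence $\sigma'>0$, just beyond $x_1$.

We call cases 2 and 3 *undershoots*. Each outcome is characterized by strict inequalities, so the overshoots and undershoots form disjoint open sets of parameters. The last member undershoots. Small $\sigma_c>0$ overshoots, because for $\sigma_c=0$ the function $\sigma$ becomes negative immediately. The parameter interval is connected, so some member satisfies (16) for as long as it exists.

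*This member is a star.* The quantities $\sigma$, $\rho$ and $P$ are bounded by their central values. Also $K\le P+W$ and $Y>1/6$. The solution therefore exists for all $x$. Moreover $\sigma\to0$, since otherwise $W$ would be bounded below and $m$ would grow like $x^3$.

For the radius we follow Ramming and Rein [20]. Suppose that $H>0$ for all $x$. Since $dH/dx\le-d\nu/dx\le-m/x^2$, integration to infinity gives $H\ge m/x$. In particular $H\ge c_1/x$ at large $x$. Since $H$ decreases, (14) gives $m\ge c_2x^3H^n$, with $c_1,c_2>0$. Together these give

$$1\ge c_2x^2H^{n-1}\ge c_2c_1^{\,n-1}x^{3-n},$$

which is impossible for $n<3$. So the radius is finite. The exterior estimates in the proof of Theorem 1 now show that $s\to0$, $Y\to1$ and $\nu$ converges. Rescaling $t$ sets $\nu(\infty)=0$. ∎

### D. Mass-to-radius relationships and the bumblebee parameter

For the quadratic potential $V=\lambda X^2/2$, Eq. (9) gives

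$$\kappa V=\frac{3\mu^2}{16}\left(e^{4\sigma}-1\right)^2,\qquad \mu^2=\frac{8\kappa\lambda(1+\ell)^2}{3\xi^2}. \tag{17}$$

The length $1/\mu$ is the range of the scalar.

**Theorem 3.** *(i) For $\ell>0$, the set of stellar masses, radii and profiles $\rho(r)$ and $g_{tt}(r)$ depends on $(\xi,b,V)$ only through $V$ regarded as a function of $\sigma$. For the quadratic potential it depends only on $\mu$. Any value $\ell>0$ reproduces this set exactly, for all EoSs at once, after a rescaling of the argument of $V$.*

*(ii) For either sign of $\ell$, a monotone star obeys $U(\sigma_c)\le\rho_c-p_c$. For the quadratic potential this gives*

$$0<\sigma\le\sigma_c\le\frac{4\pi(\rho_c-p_c)}{3\mu^2}. \tag{18}$$

*There are constants $C,\epsilon>0$, depending only on the EoS and $\rho_c$, such that $\sigma_c<\epsilon$ implies*

$$|M-M_{\rm GR}|+|R-R_{\rm GR}|\le C\sigma_c. \tag{19}$$

*Here the GR star has the same central density.*

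*Proof.* (i) By Theorem 1, $\sigma>0>\sigma_*$, so $\mathcal B$ never vanishes. The stars are therefore exactly the solutions of Eqs. (2), (11) and (12) with $\sigma>0$ that meet the three boundary conditions. This problem involves the theory only through $W(\sigma)$, and the expressions for $r$ and $N$ in Eq. (9) contain no parameters. Finally, $e^{4\sigma}-1=\xi X/(1+\ell)$. Any other pair $(\xi_2,b_2)$ with $\ell_2>0$ thus yields the same $W$ if we choose

$$V_2(X)=V\!\left(\frac{\xi_2(1+\ell)}{\xi(1+\ell_2)}X\right).$$

(ii) At the center, or at the edge of the core if there is one, $Q=0$. Further out $Q\ge0$. So $T\le0$ at that point, which gives $U(\sigma_c)\le\rho_c-p_c$. For the potential (17),

$$\kappa U=\tfrac38\mu^2(e^{4\sigma}-1)(3e^{4\sigma}+1)\ge6\mu^2\sigma,$$

which proves (18).

Next, Eq. (12) and $W'\le0$ give

$$K'\le(K-W)'=-\sigma'(\bar\rho-\bar p)-2Kv/x\le-\kappa\rho_c\sigma'.$$

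Integrating the bound on $K'$ from the center gives $K\le\kappa\rho_c\sigma_c$. Integrating the bound on $(K-W)'$ over all radii gives $W\le W(\sigma_c)\le\kappa\rho_c\sigma_c$.

Inside the fluid, the pair $m$ and $h=H-\sigma$ therefore satisfies

$$m=\int_0^x4\pi x^2[\rho(h)+O(\sigma_c)]\,dx,\qquad \frac{dh}{dx}=-\frac{m+4\pi x^3[p(h)+O(\sigma_c)]}{x(x-2m)},$$

with $h(0)=H(0)-\sigma_c$. Here $\rho$ and $p$ are extended as constants to $h<0$. These are the TOV equations with errors of order $\sigma_c$. By (6) they are Lipschitz in $(m/x^3,h)$ on bounded intervals. Gronwall's inequality then shows that $m$ and $h$ differ from their GR values by $O(\sigma_c)$.

The GR enthalpy crosses zero with non-zero slope, so the surface lies at $x_s=R_{\rm GR}+O(\sigma_c)$, and $R=x_s+O(\sigma_c)$. In the exterior, Eqs. (5) and (13) become

$$\dot u=-uv-x^2W,\qquad \dot Y=uY-3s^2. \tag{20}$$

Thus $xuY=m+x^3P/2$ is non-increasing there. It follows that $0\le M-m(x_s)\le x_s^3K(x_s)/2=O(\sigma_c)$, which completes the proof of (19). ∎

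For $\rho_c=10^{15}\,\mathrm{g/cm^3}$, Eq. (18) gives $\sigma_c<3.2\times10^{-3}\,(\mu^{-1}/\mathrm{km})^2$. Theorem 3 accounts for both numerical observations of Ref. [10]. The departure from GR survives as $\ell\to0^+$ at fixed $\mu$, and it is $O(\mu^{-2})$ for stiff potentials.

The dependence on $\mu$ can be made explicit for light condensate stars with $\ell>0$. At Newtonian order, with $k_0^2=2\pi/k$, the equations inside the star are

$$\nabla^2(\sigma-H)=k_0^2H,\qquad(\nabla^2-\mu^2)\sigma=-k_0^2H/3.$$

Let $-\alpha^2$ and $\beta^2$ be the roots of $z^2+(4k_0^2/3-\mu^2)z-k_0^2\mu^2=0$. Then $rH$ is a combination of $\sin\alpha r$ and $\sinh\beta r$. Imposing $H(R)=0$ and matching to $\sigma\propto e^{-\mu r}/r$ gives

$$\frac{\mu+\alpha\cot\alpha R}{\mu^2+\alpha^2}=\frac{\mu+\beta\coth\beta R}{\mu^2-\beta^2},\qquad \pi<\alpha R<2\pi.$$

The radius tends to the GR value $\pi/k_0$ as $\mu\to\infty$, and to $\sqrt3/2$ times that value as $\mu\to0$.

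### E. Factor of compactness

Buchdahl's theorem does not apply to these stars. The total density $E$ need not decrease outward, part of $M$ lies outside the fluid, and $R$ is smaller than $x_s$. In massless scalar-tensor theories the GR inequality is known to be modified [21]. We use barrier functions, as has been done in GR [12,22], together with two estimates that control the scalar.

**Theorem 4.** *For every $\ell$ and $V$ allowed in Section III:*

*(a) every star with $p\le\rho/3$ has $M/R<0.437$;*

*(b) every monotone star with $p\le\rho/2$ has $M/R<0.442$.*

*In both cases $M/R<4/9$.*

Part (a) covers all strange quark stars. Part (b) covers the condensate stars of Theorem 2 over the whole subluminal range.

*Proof.* *Step 1: the scalar gradient.* Let $\Gamma=9s+u-4Z$. The fluid terms in Eq. (13) cancel in $\dot\Gamma$, leaving

$$\dot\Gamma+v\Gamma=2(v-1)^2-2u^2-6s^2-3x^2W-\tfrac32x^2\Lambda.$$

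The right side is non-positive by (6). So $xe^\nu\Gamma$ is non-increasing, and it vanishes at the center. Using $u\ge(1-Y^2)/2Y$, we obtain

$$9s\le4Z-u\le4-\frac{7Y}{2}-\frac1{2Y}. \tag{21}$$

In particular $3s\le Z\le u$. The last expression in (21) decreases for $Y>1/\sqrt7$, and it gives $s<0.14$ whenever $Y\ge1.48/3$.

*Step 2: the exterior.* Outside the fluid, $0\le s<1/3$ and $\dot s\le-s$. Using $\dot r=(Y+s)r$ and Eq. (20),

$$x\frac{d}{d\eta}\ln(ruY)=s-\frac{3s^2}{Y}-\frac{x^2W}{u}\le s(1-3s)\le-\dot s\,(1-3s).$$

Thus $ruY\exp(s-\frac32s^2)$ is non-increasing, and it tends to $M$. Hence

$$\frac MR\le uY\exp\!\left(s-\tfrac32s^2\right)\Big|_{\rm surface}. \tag{22}$$

For $0\le s\le0.14$ the exponential is less than $1.117$.

*Step 3: a barrier.* Suppose $p\le\omega\rho$, and define

$$f(Z)=2Z-\tfrac12Z^2\quad(\omega=\tfrac13),\qquad f(Z)=\tfrac52Z-Z^2\quad(\omega=\tfrac12).$$

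We claim that $\Delta=u-f(Z)\le0$ everywhere.

Work on the largest interval from the center on which $Z<3/4$. There $0\le f_Z-1\le3\omega$. Equation (11) gives $x^2E\ge\Pi/\omega-3s^2(1/\omega-1)$. We insert this in $\dot\Delta=\dot v-(f_Z-1)\dot Z$. The coefficient of $s^2$ is at most $-6+\frac92(1-\omega)<0$, so

$$\dot\Delta\le\Phi(u,Z)\equiv\Pi-u^2-\tfrac12(f_Z-1)\left(\frac\Pi\omega-1+Y^2\right),$$

with $\Pi$ given by Eq. (4). On the curve $u=f(Z)$, direct substitution gives

$$\Phi=-\tfrac14Z^2(2+16Z-5Z^2)\quad(\omega=\tfrac13),\qquad \Phi=-Z^3(7-3Z)\quad(\omega=\tfrac12).$$

Both expressions are negative.

At the center $\partial_u\Phi=-1$. Near the center, therefore, $\Delta>0$ would imply $\dot\Delta<0$, which is incompatible with $\Delta(0)=0$. Further out, $\Delta$ cannot cross zero upward. So $\Delta\le0$ on the interval.

For either value of $\omega$, Eq. (4) now gives $0\le\Pi\le Z(3-6Z+2Z^2)$, so $Z<0.64$. The interval thus extends to infinity, which proves the claim.

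We shall also use the identity

$$\Pi-u^2=2Y^2-1-(u-Y)^2, \tag{23}$$

whose right side is negative when $Y^2<1/2$.

*Step 4: case (a).* Where $Y^2\ge1/2$, the barrier gives $v\le(3-Y^2)/2\le5/4$. Where $Y^2<1/2$, Eqs. (13) and (23) give $\dot v<0$. So $v\le5/4$ everywhere.

It follows that $uY\le v^2/4\le25/64$. Also $Y\ge1/2$, because $v\ge(1+Y^2)/2Y$. Equations (21) and (22) then give

$$M/R\le1.117\times\tfrac{25}{64}<0.437.$$

*Step 5: case (b).* Now $s\ge0$ and $\dot H=-(u+s)$. By (14),

$$\frac{\dot{\bar\rho}}{\bar\rho}=2s-\frac{\rho+p}{\rho}\,\frac{d\rho}{dp}\,(u+s)\le s-u\le0.$$

Since $W$ is also non-increasing and $K\ge0$, we have $2m\ge x^3(\bar\rho+W)/3$. Equivalently,

$$D\equiv3(1-Y^2)-x^2(\bar\rho+W)\ge0.$$

In terms of $D$, Eqs. (5) and (13) read

$$\dot Y=-(1-Y^2)+\tfrac12D-\tfrac32s^2,\qquad \dot u=u(2Y-u)-\tfrac12D-\tfrac92s^2.$$

Consider $J=Y+(1-Y^2)/u$, which is constant in a uniform GR star. It obeys

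$$u^2\dot J=\tfrac12D\,(u^2-\Pi)+\tfrac32s^2\left[4(1-Y^2)+\Pi-u^2\right].$$

The barrier gives $u\le3/2$ and $u\le5Z/2$, so $u^2\le4Z\le4(1-Y^2)$. The square bracket is therefore non-negative. By Eq. (23), $\dot J\ge0$ wherever $Y^2<1/2$. Wherever $Y^2\ge1/2$, the barrier gives directly

$$J\ge Y+\frac{1+Y}{3/2+Y}>1.48.$$

So $J>1.48$ everywhere. Since $\Pi\ge0$ implies $J\le3Y$, we have $Y>1.48/3$, and hence $s<0.14$.

It remains to bound $uY$ at the surface. If $Y\le0.52$ there, then $J>1.48$ gives

$$uY\le\frac{Y(1-Y^2)}{1.48-Y}\le0.3952.$$

If $Y\ge0.52$, we use $\Pi\le3s^2$, which holds because $p=0$. Then

$$uY=\tfrac12(1-Y^2+\Pi)\le0.3942.$$

Equation (22) now gives $M/R\le1.117\times0.3952<0.442$. ∎

## V. Conclusion

We have treated non-rotating stars with a radial bumblebee field analytically, keeping the vector equation of motion and allowing any convex potential with a non-degenerate minimum. The problem is exactly equivalent to GR with a scalar sourced by $\rho-p$.

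For quark matter and dark matter condensates, we have shown the following:

a) Stars exist at every subluminal central density, for both signs of $\ell$.

b) For $\ell>0$ the parameter can be absorbed into the potential. Masses and radii, such as those of PSR J0740+6620 and HESS J1731-347, can constrain the range $1/\mu$. They cannot constrain $\ell$ unless the potential and coupling are known independently.

c) For $\ell>0$ every star has a conical singularity at its center.

d) The Buchdahl limit, observed in Ref. [5] for three small values of $\ell$, holds for every $\ell$ and every such potential. It is proved for all quark stars and for all monotone subluminal condensate stars.

We do not claim that the constants in Theorem 4 are sharp. Uniqueness at fixed central density, dynamical stability and the effect of a temporal component of the field are not addressed here.
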